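\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the large deviation principle for small--noise equations with degenerate limiting system
\thanks{\emph{Key words and phrases}: Schilder's theorem, Lamperti transform, CIR and CEV diffusions, pathwise large deviations.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $X$ be a non-negative solution of
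\[
dX_t=\bigl(\alpha(X_t)+\beta X_t\bigr)dt+\sigma X_t^{\gamma}dB_t,\qquad X_0=x>0,\qquad \gamma<1,
\]
with $\alpha$ bounded. Conforti, De Marco and Deuschel showed that $\eps^{1/(1-\gamma)}X$ satisfies a pathwise large deviation principle, although the associated controlled ODE is ill posed. We derive their theorem from one application of It\^o's formula. After a change of variables, $X$ stays within a deterministic distance of a martingale $\int\theta\,dB$ with $0\le\theta\le1$. This martingale is the average of two Brownian motions, so the upper bound follows from Schilder's by convexity. It equals $B$ on suitable tubes of fixed width, so the lower bound follows from the Cameron--Martin formula. The proof needs no regularity of $\alpha$, and it sharpens the error term in the resulting tail asymptotics.
\end{abstract}

\section{Introduction}

In Wentzell--Freidlin theory, the cost of a path is the least energy of a control that steers the noiseless system along it. The usual proofs rely on the control determining the path. This property fails for the equation
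\begin{equation}\label{e:sde}
dX_t=b(X_t)dt+\sigma X_t^{\gamma}dB_t,\qquad X_0=x,
\end{equation}
which includes the CIR and CEV models, under the scaling suggested by the work of Deuschel, Friz, Jacquier and Violante \cite{DFJV} on tail asymptotics. Indeed, let $b(y)=\alpha(y)+\beta y$ with $\alpha$ bounded, and put
\[
X^{\eps}:=\eps^{1/(1-\gamma)}X .
\]
The diffusion coefficient of $X^\eps$ is $\eps\sigma y^\gamma$, its drift tends to $\beta y$, and its starting point tends to $0$. The limiting control system is therefore
\begin{equation}\label{e:ode}
\dot\varphi_t=\beta\varphi_t+\sigma\varphi_t^{\gamma}\dot h_t,\qquad\varphi_0=0 .
\end{equation}
When $\dot h>0$, a solution of \eqref{e:ode} can wait at zero for an arbitrary time before leaving.

Large deviations for coefficients of this type were obtained by Donati-Martin, Rouault, Yor and Zani \cite{DRYZ} in the square-root case, and by Baldi and Caramellino \cite{BC}, Chiarini and Fischer \cite{CF} and Klebaner and Liptser \cite{KL} for a fixed positive starting point. These results do not cover $X^\eps$. Conforti, De Marco and Deuschel \cite{CDD} settled this case under the following hypotheses, which ensure that \eqref{e:sde} has a unique strong solution and that it is non-negative.
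\begin{itemize}
\item[(H1)] $1/2\le\gamma<1$, and $\sigma$ and $x$ are positive.
\item[(H2)] $b(y)=\alpha(y)+\beta y$, with $\beta\in\R$ and $\alpha$ bounded, Lipschitz, and non-negative near $0$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{CDD}}]\label{t:intro}
Under \textup{(H1)--(H2)}, for every $T>0$ the laws of $X^\eps$ on $C([0,T],\R_+)$ obey a large deviation principle with speed $\eps^{-2}$. The rate function is
\begin{equation}\label{e:rate}
I_T(\varphi)=\frac1{2\sigma^2}\int_0^T\Bigl(\frac{\dot\varphi_t-\beta\varphi_t}{\varphi_t^{\gamma}}\Bigr)^2 1_{\{\varphi_t>0\}}\,dt
\end{equation}
if $\varphi$ is absolutely continuous with $\varphi_0=0$, and $I_T(\varphi)=+\infty$ otherwise.
\end{theorem}

The proof in \cite{CDD} has three parts. Exponential tightness comes from exponential moments, a comparison theorem and the Garsia--Rodemich--Rumsey lemma. A local upper bound comes from exponential martingales and a variational formula for $I_T$. The lower bound combines an entropy inequality, the convergence of the controlled process for a restricted class of controls, and an approximation of general controls. Jacquier and Pannier \cite{JP} later developed a weak convergence method that tolerates non-uniqueness, and used it to extend the square-root case to rough Heston models under an assumption on the coefficients. Their method requires tightness of the controlled processes, and the approximation of each path by paths that are determined by their controls.

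Our purpose is to prove Theorem \ref{t:intro} without any of these steps. Both bounds are reduced to the corresponding bounds for Brownian motion by a single pathwise statement, Lemma \ref{l:key}. We never solve \eqref{e:ode} and never analyse the behaviour of $X$ at zero. The same lemma also yields the tail estimates of \cite[Theorem 1.2]{CDD}, with the error $o(R^{2(1-\gamma)})$ in the exponent improved to $O(R^{1-\gamma})$.

\begin{theorem}\label{t:tail}
Assume \textup{(H1)--(H2)}. As $R\to\infty$, both $\Prob(X_T\ge R)$ and $\Prob(\sup_{t\le T}X_t\ge R)$ are of the form $\exp\bigl(-c_TR^{2(1-\gamma)}+O(R^{1-\gamma})\bigr)$, and
\[
\Prob\Bigl(\frac1T\int_0^TX_t\,dt\ge R\Bigr)=\exp\bigl(-\nu_TR^{2(1-\gamma)}+O(R^{1-\gamma})\bigr).
\]
The positive constants $c_T$ and $\nu_T$ are given in Proposition \ref{p:tail}.
\end{theorem}

The individual devices that we use are known. The Lamperti variable $X^{1-\gamma}$ and its linear control equation appear in the lower bound of \cite{CDD}, together with the change of variables in the rate function. A Lamperti transform truncated near zero is used in \cite{DM} and in the appendix of \cite{CDD} to obtain exponential moments. Comparison of a diffusion with a convex combination of others goes back to Hajek \cite{Hajek}. Writing a martingale with bounded bracket as the average of two Gaussians is an argument that Eldan and Lehec \cite{EL} credit to Maurey; see \cite[Lemma 15.5]{Ercan} for a version on path space. The inequality \eqref{e:shift} for shifted symmetric sets is due to Borell \cite{Borell}. What we add is Lemma \ref{l:key}, and the observation that with these devices it gives the whole theorem.

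Section \ref{s:main} contains the precise statements. Theorem \ref{t:intro} is proved in Sections \ref{s:change}--\ref{s:lower}, apart from an elementary chain rule computation placed in Appendix \ref{a:rate}. Section \ref{s:tail}, which is not needed for Theorem \ref{t:intro}, proves Theorem \ref{t:tail}.

\section{Main theoretical estimates}\label{s:main}

Fix $T>0$. We equip $\Omega=C([0,T],\R)$ with the supremum norm $\|\cdot\|$ and write $\Omega_{\ge0}$ for its non-negative elements. Let $H$ be the space of absolutely continuous paths $h$ with $h_0=0$ and $\dot h\in L^2$, and set
\[
J(h)=\frac12\int_0^T\dot h_t^2\,dt\quad\text{for }h\in H,\qquad J=+\infty\quad\text{on }\Omega\setminus H .
\]
Throughout,
\[
p=1-\gamma,\qquad\lambda=p\beta,\qquad\kappa=p\sigma .
\]
We prove the following statement, which contains Theorem \ref{t:intro}.

\begin{theorem}\label{t:main}
Let $\gamma\in(0,1)$, $\sigma>0$, $x>0$ and $b(y)=\alpha(y)+\beta y$, with $\alpha$ bounded and Borel. Let $X$ be any non-negative solution of \eqref{e:sde}, on any filtered probability space carrying a Brownian motion $B$, and let $X^\eps=\eps^{1/p}X$. Then $I_T$ has compact level sets, and
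\begin{align}
\limsup_{\eps\to0}\eps^2\log\Prob(X^\eps\in F)&\le-\inf_FI_T\qquad\text{for $F$ closed in }\Omega_{\ge0},\label{e:upper}\\
\liminf_{\eps\to0}\eps^2\log\Prob(X^\eps\in G)&\ge-\inf_GI_T\qquad\text{for $G$ open in }\Omega_{\ge0}.\label{e:lower}
\end{align}
\end{theorem}

\begin{remark}
The constants in the proof depend on $\alpha$ only through an upper bound for $\sup|\alpha|$. Hence $\alpha$, and with it $X$, may vary with $\eps$, provided the bound is uniform. In particular the theorem holds for the small-noise equation with drift $\eps^{1/p}\alpha(y)+\beta y$, as written in \cite[Section 2]{CDD}, as well as for the drift $\eps^{1/p}\alpha(\eps^{-1/p}y)+\beta y$ produced by the scaling.
\end{remark}

\subsection{Tail asymptotics}

\begin{proposition}\label{p:tail}
In the setting of Theorem \ref{t:main}, the estimates of Theorem \ref{t:tail} hold with
\[
c_T=\Bigl(2\kappa^2\int_0^Te^{2\lambda t}dt\Bigr)^{-1},\qquad
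\nu_T=\min\Bigl\{\frac1{2\kappa^2}\int_0^T(\dot\psi_t-\lambda\psi_t)^2dt:\ \psi\in H,\ \int_0^T|\psi_t|^{1/p}dt=T\Bigr\}.
\]
For $\gamma=1/2$ one has $2\sigma^2\nu_T=T\beta^2+4\omega^2/T$ if $\beta T<2$, where $\omega\in(0,\pi)$ solves $\omega\cot\omega=\beta T/2$. If $\beta T=2$, then $2\sigma^2\nu_T=T\beta^2$. If $\beta T>2$, then $2\sigma^2\nu_T=T\beta^2-4\omega^2/T$, where $\omega>0$ solves $\omega\coth\omega=\beta T/2$.
\end{proposition}

These are the constants found in \cite{CDD}.

\section{Proof of the main estimates}

Besides It\^o's formula and L\'evy's characterization, the proof of Theorem \ref{t:main} uses two classical facts about Brownian motion.

The first is the upper bound in Schilder's theorem \cite[Theorem 5.2.3]{DZ}: the sets $\{J\le m\}$ are compact in $\Omega$, and
\begin{equation}\label{e:schilder}
\limsup_{\eps\to0}\eps^2\log\Prob(\eps B\in\Gamma)\le-\inf_\Gamma J\qquad\text{for every closed }\Gamma\subseteq\Omega .
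\end{equation}
The second is that, for $v\in H$ and $\rho>0$,
\begin{equation}\label{e:shift}
\Prob(\|B-v\|<\rho)\ \ge\ e^{-J(v)}\,\Prob(\|B\|<\rho)\ >\ 0 .
\end{equation}
Indeed, by the Cameron--Martin formula the left side equals $e^{-J(v)}\ex\bigl[1_{\{\|B\|<\rho\}}\exp(-\int_0^T\dot v\,dB)\bigr]$, and by the symmetry $B\mapsto-B$ the exponential can be replaced with $\cosh(\int_0^T\dot v\,dB)\ge1$.

\subsection{Change of variables}\label{s:change}

For $w\in\Omega$, let $\cS w$ be the solution $\psi$ of the linear equation $\psi_t=\lambda\int_0^t\psi_s\,ds+\kappa w_t$. Thus
\[
(\cS w)_t=\kappa w_t+\kappa\lambda\int_0^te^{\lambda(t-s)}w_s\,ds,\qquad
(\cS^{-1}\psi)_t=\frac1\kappa\Bigl(\psi_t-\lambda\int_0^t\psi_s\,ds\Bigr).
\]
Both $\cS$ and $\cS^{-1}$ are bounded linear operators on $\Omega$ that preserve $H$. For absolutely continuous $w$,
\begin{equation}\label{e:voc}
(\cS w)_t=\kappa e^{\lambda t}w_0+\kappa\int_0^te^{\lambda(t-s)}\dot w_s\,ds .
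\end{equation}
Define
\[
\Phi(\varphi)=\cS^{-1}(\varphi^p),\qquad\varphi\in\Omega_{\ge0}.
\]
This is a homeomorphism from $\Omega_{\ge0}$ onto the closed cone $\Lambda=\{w\in\Omega:\cS w\ge0\}$, and $\Phi(X^\eps)=\eps\Phi(X)$.

\begin{lemma}\label{l:rate}
$I_T=J\circ\Phi$ on $\Omega_{\ge0}$.
\end{lemma}

This is the chain rule; see Appendix \ref{a:rate}. It shows that $\{I_T\le m\}=\Phi^{-1}(\Lambda\cap\{J\le m\})$ is compact. The next lemma is the only place where we use equation \eqref{e:sde}.

\begin{lemma}\label{l:key}
There are constants $C,\rho>0$, a deterministic path $k\in H$, and a martingale $M=\int_0^\cdot\theta_s\,dB_s$ with $0\le\theta\le1$, such that almost surely
\begin{itemize}
\item[\textup{(i)}] $\|\Phi(X)-M\|\le C$;
\item[\textup{(ii)}] if $\dist(B-k,\Lambda)<\rho$, then $M=B$ on $[0,T]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r=\frac12x^pe^{-|\lambda|T}$ and $a=r^{1/p}$, so that $0<a<x$. Take a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,a/2]$ and to $1$ on $[a,\infty)$, and set
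\[
f(y)=r+p\int_a^y\chi(u)u^{-\gamma}du,\qquad\theta_t=\chi(X_t).
\]
The function $f$ is smooth, $f(y)=y^p$ for $y\ge a$, and $y^p\le f(y)\le r$ for $0\le y\le a$. Since $\sigma y^\gamma f'(y)=\kappa\chi(y)$, It\^o's formula gives
\[
df(X_t)=\bigl(\lambda f(X_t)+g(X_t)\bigr)dt+\kappa\,dM_t,\qquad
g(y):=b(y)f'(y)+\tfrac12\sigma^2y^{2\gamma}f''(y)-\lambda f(y).
\]
The function $g$ is bounded on $[0,a]$. For $y\ge a$ it equals $p\alpha(y)y^{-\gamma}-\frac12\sigma^2p\gamma y^{-p}$, which is bounded too. Choose a constant $c$ with $|g|\le\kappa c$ on $\R_+$. By the definition of $\cS$,
\begin{equation}\label{e:rep}
f(X)=\cS(M+A),\qquad A_t:=\frac1\kappa\Bigl(x^p+\int_0^tg(X_s)\,ds\Bigr),\qquad|\dot A|\le c .
\end{equation}
Hence $\Phi(X)-M=A+\cS^{-1}\bigl(X^p-f(X)\bigr)$, which proves (i) with $C=x^p/\kappa+cT+r\|\cS^{-1}\|$.

For (ii), take $k_t=ct$ and $\rho=r/\|\cS\|$. The path $A+k$ is non-decreasing, so \eqref{e:voc} gives $\cS(A+k)_t\ge x^pe^{\lambda t}\ge2r$. By \eqref{e:rep},
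\[
f(X_t)\ge2r+\cS(M-k)_t,\qquad t\le T .
\]
Let $\tau=\inf\{t:X_t\le a\}$. Then $M=B$ on $[0,\tau\wedge T]$. If $\tau\le T$, we have $f(X_\tau)=r$ and $\cS(M-k)_\tau=\cS(B-k)_\tau$, so that $\cS(B-k)_\tau\le-r$. This gives $\|\cS(B-k)-\cS w\|\ge r$ for every $w\in\Lambda$, and therefore $\dist(B-k,\Lambda)\ge\rho$. Thus $\dist(B-k,\Lambda)<\rho$ forces $\tau>T$.
\end{proof}

\subsection{Upper bound}\label{s:upper}

\begin{proposition}\label{p:convex}
For every continuous convex $D:\Omega\to\R$ and every $u\in\R$,
\[
\Prob(D(M)\ge u)\le2\,\Prob(D(B)\ge u).
\]
\end{proposition}

\begin{proof}
Enlarge the probability space with an independent Brownian motion $B'$, and put
\[
B^{\pm}_t=\int_0^t\theta_s\,dB_s\pm\int_0^t\sqrt{1-\theta_s^2}\,dB'_s .
\]
Each of $B^+$ and $B^-$ is a continuous martingale with quadratic variation $t$, hence a Brownian motion. Since $M=\frac12(B^++B^-)$, convexity gives $D(M)\le\max\{D(B^+),D(B^-)\}$.
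\end{proof}

\begin{proof}[Proof of \eqref{e:upper}]
We may assume that $F$ is non-empty and $\inf_FI_T>0$. Fix $0<m<\inf_FI_T$. The set $K=\{J\le m\}$ is compact and convex, and by Lemma \ref{l:rate} it does not meet the closed set $\Phi(F)$. So the convex function $D=\dist(\cdot,K)$ is at least $2\delta$ on $\Phi(F)$, for some $\delta>0$. By Lemma \ref{l:key}(i), $\|\Phi(X^\eps)-\eps M\|\le\delta$ as soon as $\eps C\le\delta$. For such $\eps$, Proposition \ref{p:convex} applied to $D(\eps\,\cdot)$ gives
\[
\Prob(X^\eps\in F)\le\Prob\bigl(D(\eps M)\ge\delta\bigr)\le2\,\Prob\bigl(D(\eps B)\ge\delta\bigr).
\]
The set $\{D\ge\delta\}$ is closed and $J>m$ on it. By \eqref{e:schilder}, the left side of \eqref{e:upper} is at most $-m$. Now let $m\uparrow\inf_FI_T$.
\end{proof}

\subsection{Lower bound}\label{s:lower}

\begin{proposition}\label{p:tube}
Let $C'=C+\|k\|+\rho$ and $q=\Prob(\|B\|<\rho)>0$. For every $h\in H\cap\Lambda$,
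\[
\Prob\bigl(\|\Phi(X)-h\|\le C'\bigr)\ge q\,e^{-J(h+k)} .
\]
\end{proposition}

\begin{proof}
By \eqref{e:shift}, the event $\{\|B-k-h\|<\rho\}$ has probability at least $qe^{-J(h+k)}$. On this event $M=B$ by Lemma \ref{l:key}(ii), and so $\|\Phi(X)-h\|\le C'$ by Lemma \ref{l:key}(i).
\end{proof}

\begin{proof}[Proof of \eqref{e:lower}]
Let $\varphi\in G$ with $I_T(\varphi)<\infty$, and let $h=\Phi(\varphi)$. By Lemma \ref{l:rate}, $h\in H\cap\Lambda$ and $J(h)=I_T(\varphi)$. Since $\Phi(G)$ is open in $\Lambda$, for small $\eps$ the inequality $\|\Phi(X^\eps)-h\|\le\eps C'$ implies $X^\eps\in G$. Proposition \ref{p:tube} applied to $h/\eps$ then gives
\[
\eps^2\log\Prob(X^\eps\in G)\ \ge\ \eps^2\log q-J(h+\eps k)\ \longrightarrow\ -I_T(\varphi).
\]
Taking the supremum over $\varphi$ proves \eqref{e:lower}, and completes the proof of Theorem \ref{t:main}.
\end{proof}

\begin{remark}
The fixed shift $k$ explains why non-uniqueness in \eqref{e:ode} is harmless. On the event used above, $X$ stays above the level $a$, even while the target path $\varphi$ rests at zero, and even if zero is absorbing for $X$. At speed $\eps^{-2}$ this costs nothing, because $J(h+\eps k)-J(h)=O(\eps)$.
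\end{remark}

\subsection{Proof of tail estimates}\label{s:tail}

Here we use one more classical result, Gaussian concentration \cite[Theorem 7.1]{Ledoux}. If $D$ is a continuous seminorm on $\Omega$ that does not vanish on $H$, then $\ex D(B)<\infty$ and
\begin{equation}\label{e:conc}
\Prob\bigl(D(B)\ge\ex D(B)+u\bigr)\le e^{-c_Du^2}\quad(u\ge0),\qquad c_D:=\min\{J(h):D(h)=1\}>0 .
\end{equation}
The minimum is attained because $J$ has compact level sets.

\begin{proof}[Proof of Proposition \ref{p:tail}]
Let $N(\psi)$ be one of the seminorms $|\psi_T|$, $\|\psi\|$ and $\bigl(\frac1T\int_0^T|\psi_t|^{1/p}dt\bigr)^p$. Put $D=N\circ\cS$ and $L=\|\cS\|$, so that $D\le L\|\cdot\|$. The three events in Theorem \ref{t:tail} are $\{D(\Phi(X))\ge u\}$ with $u=R^p$. For large $u$, Lemma \ref{l:key}(i), Proposition \ref{p:convex} and \eqref{e:conc} give
\[
\Prob\bigl(D(\Phi(X))\ge u\bigr)\le2\,\Prob\bigl(D(B)\ge u-LC\bigr)\le\exp\bigl(-c_Du^2+O(u)\bigr).
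\]
Conversely, let $h$ attain $c_D$ and let $\psi=\cS h$. Replacing $\psi$ by $|\psi|$ changes neither $N(\psi)$ nor $\int_0^T(\dot\psi-\lambda\psi)^2dt=2\kappa^2J(h)$, so we may assume $h\in\Lambda$. Proposition \ref{p:tube} applied to $(u+LC')h$ gives
\[
\Prob\bigl(D(\Phi(X))\ge u\bigr)\ge q\exp\bigl(-J((u+LC')h+k)\bigr)=\exp\bigl(-c_Du^2+O(u)\bigr).
\]

For the first two seminorms, \eqref{e:voc} and the Cauchy--Schwarz inequality give $c_D=c_T$. For the third, $c_D=\nu_T$ by definition. If $\gamma=1/2$, a non-negative minimizer $\psi$ solves the Euler--Lagrange problem
\[
-\ddot\psi+\lambda^2\psi=\mu\psi,\qquad\psi_0=0,\qquad\dot\psi_T=\lambda\psi_T,
\]
where $\lambda=\beta/2$, and an integration by parts gives $\nu_T=2T\mu/\sigma^2$. So $\psi$ is a multiple of $\sin(\omega t/T)$, $t$ or $\sinh(\omega t/T)$, according as $\beta T<2$, $\beta T=2$ or $\beta T>2$, with $\omega$ as in the statement. The corresponding values of $\mu$ are $\lambda^2+\omega^2/T^2$, $\lambda^2$ and $\lambda^2-\omega^2/T^2$.
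\end{proof}

\appendix
\section{Appendix}\label{a:rate}

\begin{proof}[Proof of Lemma \ref{l:rate}]
Let $\psi=\varphi^p$ and $h=\Phi(\varphi)=\cS^{-1}\psi$. Then $h\in H$ if and only if $\psi\in H$. We use twice that a non-negative absolutely continuous function has derivative zero almost everywhere on its zero set, since each interior zero is a minimum.

Suppose that $J(h)<\infty$, so that $\psi\in H$. Since $y\mapsto y^{1/p}$ is $C^1$ on $\R_+$, the path $\varphi=\psi^{1/p}$ is absolutely continuous, and $\varphi_0=0$. Almost everywhere,
\[
\dot h=\frac{\dot\psi-\lambda\psi}{\kappa}=\frac{\dot\varphi-\beta\varphi}{\sigma\varphi^\gamma}\,1_{\{\varphi>0\}},
\]
by the chain rule on $\{\varphi>0\}$, and because $\psi=\dot\psi=0$ on $\{\varphi=0\}$. Hence $I_T(\varphi)=J(h)$.

Suppose now that $I_T(\varphi)<\infty$. Since $\varphi^p$ is bounded, $v=p\dot\varphi\varphi^{-\gamma}1_{\{\varphi>0\}}$ belongs to $L^2$. For $\eta>0$,
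\[
(\varphi_t+\eta)^p-\eta^p=\int_0^tp\,\dot\varphi_s(\varphi_s+\eta)^{-\gamma}ds .
\]
Almost everywhere, the integrand is bounded in absolute value by $|v|$ and tends to $v$ as $\eta\to0$. Hence $\psi_t=\int_0^tv_s\,ds$, so $\psi\in H$ and the previous case applies. In the remaining case, both $I_T(\varphi)$ and $J(h)$ are infinite.
\end{proof}

\end{document}
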